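\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}{Remark}[section]
\renewcommand{\proofname}{\textup{\textbf{Proof}}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\SO}{\mathrm{SO}_n{\mathbb R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fF}{{\mathfrak F}}
\newcommand{\Rot}{{\mathsf R}}

\title{Body-attitude coordination: the sharp regularity threshold for the hydrodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

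\begin{document}
\maketitle

\begin{abstract}
We study the BGK model of self-propelled agents which align their body attitudes, in any dimension $n\geq 3$ and at any noise level. Degond, Diez and Frouvelle showed that if its solutions converge smoothly enough in the hydrodynamic scaling, their limit solves the Self-Organized Hydrodynamics for Body orientation (SOHB). We determine how much smoothness is needed: convergence in the Sobolev space $H^\sigma$ suffices if and only if $\sigma\geq 1/2$. At $\sigma=1/2$ the result holds for arbitrary weak solutions. Conversely, we construct smooth solutions which converge in $H^\sigma$, for every $\sigma<1/2$, to a smooth local equilibrium which does not solve the SOHB system. They contain thin walls across which the body frame makes a full turn. Along the way, we prove that the limit holds, with a first order error and without any a priori assumption on the kinetic solutions, for unprepared data bounded in $H^s$, where $s$ is an integer larger than $n/2+1$.
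\end{abstract}

\section{Introduction}
\label{sec_intro}

Many models of collective motion rest on an alignment rule. In the Vicsek model \cite{vicsek}, agents move at constant speed and adopt the mean direction of their neighbors, up to some noise. In the body-attitude model, introduced in \cite{DFM} and developed in \cite{DDFM,DDN,DFMT_proc}, each agent carries an orthonormal frame, and the rule acts on the whole frame. Such systems may be described by particle, kinetic or hydrodynamic equations. This paper is about the passage from the second description to the third.

Alignment conserves mass but not momentum. So the hydrodynamic equations cannot be read from conservation laws. They are obtained with the generalized collision invariants of Degond and Motsch \cite{DM}, and they are not in divergence form. For body-attitude alignment, the resulting system is called the Self-Organized Hydrodynamics for Body orientation (SOHB). It was derived in dimension $3$ in \cite{DFM,DFMT_proc}. Degond, Diez and Frouvelle \cite{DDF} derived it in every dimension $n\geq3$ from a BGK equation, and Degond and Frouvelle \cite{DF} did the same from a Fokker--Planck equation. Its characteristic speeds are computed in \cite{DFMT_hyp}, and explicit solutions with non-trivial topology are given in \cite{DDN}.

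These derivations are formal. In particular, the main theorem of \cite{DDF} assumes that smooth kinetic solutions exist and converge to a smooth function, in a topology which is left unspecified. Rigorous limits have been obtained by Hilbert expansions, for prepared and very regular data, in the Fokker--Planck case: see \cite{JXZ,JLZ} for Vicsek-type models and \cite{GJL} for body attitudes in dimension $3$. The stability of uniform equilibria of Vicsek-type equations at fixed Knudsen number is studied in \cite{BF,MSW}. To our knowledge, none of these works determines which mode of convergence forces the limit to solve the hydrodynamic system.

For the classical BGK equation of gas dynamics, this question has a simple answer. Strong convergence in $L^1$, with suitable moments, lets one pass to the limit in the conservation laws. We show that for body attitudes, exactly half a derivative is needed. Convergence in $H^{1/2}$ implies the conclusion of \cite{DDF}, even for weak solutions whose mean attitude is not uniquely defined. Convergence in all the spaces $H^\sigma$ with $\sigma<1/2$ does not, even when the solutions and their limit are smooth. This dichotomy is reminiscent of Onsager's exponent for the Euler equations \cite{CET,Isett}. Here, however, it is the limit equation itself which fails below the threshold, and the cause is topological. A loop of rotations can be squeezed to a point at no cost in $H^\sigma$ when $\sigma<1/2$, whereas $H^{1/2}$ controls its homotopy class \cite{BN}.

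To produce the counterexample, we need to approximate solutions of the SOHB system by true kinetic solutions. So we also prove a convergence theorem whose assumptions bear only on the initial datum and on the limit solution.

The paper is organized as follows. Section \ref{sec_model} presents the two models. The results are stated and discussed in Section \ref{sec_result}. Section \ref{sec_half} proves that half a derivative is sufficient, Section \ref{sec_conv} proves the convergence theorem, and Section \ref{sec_counter} constructs the counterexample. Open questions are collected in Section \ref{sec_conclu}. Two lemmas on the rotation group are proved in the appendices.

\section{Modelling context}
\label{sec_model}

\subsection{The kinetic equation}

We fix $n\geq3$ and $\kappa>0$. The space ${\mathcal M}_n$ of real $n\times n$ matrices carries the inner product $A\cdot B=\Tr(A^TB)$, and $dA$ is the normalized Haar measure on $\SO$. The orthogonal projection onto the tangent space to $\SO$ at $\Theta$ is $P_{T_\Theta}A=\frac12(A\Theta^T-\Theta A^T)\Theta$. The von Mises distribution centered at $\Theta$ is
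$$ M_\Theta(A)=\frac1Z\,e^{\kappa\,\Theta\cdot A},\qquad Z=\int e^{\kappa \Tr A}\,dA. $$
An agent with attitude $A$ has velocity $v=Ae_1$, and we write $D=\partial_t+v\cdot\nabla_x$. The distribution $f=f^\eps(t,x,A)\geq0$ of the agents solves the scaled BGK equation of \cite{DDF}:
\begin{equation}
Df=\frac1\eps\big(\rho_fM_{\Theta_f}-f\big),\qquad \rho_f=\int f\,dA,\quad J_f=\int A f\,dA,
\label{eq:BGK}
\end{equation}
where the mean attitude $\Theta_f$ maximizes $A\mapsto A\cdot J_f$ on $\SO$. By a \emph{weak solution} we mean a non-negative integrable function which satisfies \eqref{eq:BGK} in the sense of distributions, for some measurable choice of the maximizer. The Cauchy problem is understood in Duhamel form.

Let $\cO\subset{\mathcal M}_n$ be the set of matrices $J$ for which the maximizer is unique, and call it $\Phi(J)$. The following elementary lemma is proved in Appendix \ref{app_proj}.

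\begin{lemma}
\label{lem:proj}
The set $\cO$ is open and contains the matrices of positive determinant, and $\Phi$ is smooth on $\cO$. Let $J\in\cO$, $\Theta=\Phi(J)$ and $\lambda>0$. Then $J\Theta^T$ is symmetric, the segment $[J,\lambda\Theta]$ lies in $\cO$, and
\begin{equation}
d\Phi(J)[\lambda\Theta-J]=0,\qquad d\Phi(\lambda\Theta)=\lambda^{-1}P_{T_\Theta}.
\label{eq:dPhi}
\end{equation}
\end{lemma}

\subsection{The hydrodynamic model}

Let $\Omega_k=\Theta e_k$, $\Omega=\Omega_1$ and $r=\sum_k(\nabla_x\cdot\Omega_k)\Omega_k$. With the notation $(X\wedge Y)_{ij}=X_iY_j-X_jY_i$, the SOHB system reads
\begin{align}
&\partial_t\rho+\nabla_x\cdot(c_1\rho\,\Omega)=0, \label{eq:mass}\\
&\rho\,(\partial_t+c_2\,\Omega\cdot\nabla_x)\Theta=-\big[(c_3\nabla_x\rho+c_4\rho\, r)\wedge\Omega+c_4\rho\,\nabla_x\wedge\Omega\big]\Theta. \label{eq:orient}
\end{align}
Let $\langle\cdot\rangle$ denote the average with respect to $M_\Id(A)\,dA$, and let $z=A_{12}-A_{21}$. The coefficients are given by
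\begin{equation}
c_1=\langle A_{11}\rangle,\qquad c_2=\frac{\langle A_{33}z^2\rangle}{\langle z^2\rangle},\qquad c_3=\frac1{2\kappa},\qquad c_2-2c_4=\frac{\langle A_{11}z^2\rangle}{\langle z^2\rangle}.
\label{eq:coef}
\end{equation}
These are the coefficients of \cite{DDF}: take $P=Q=e_1\wedge e_2$ in \cite[Lemma 4.9]{DDF} and use the expressions of $c_2$ and $c_4$ in the proof of \cite[Lemma 4.10]{DDF}.

We use two algebraic facts from \cite[Lemmas 4.1, 4.4 and 4.10]{DDF}. First, $\int AM_\Theta\,dA=c_1\Theta$. Second, let $F=\rho M_\Theta$. At any point where $(\rho,\Theta)$ is differentiable, \eqref{eq:mass}--\eqref{eq:orient} is equivalent to
\begin{equation}
\int DF\,dA=0,\qquad \int DF\;P_{T_\Theta}A\,dA=0.
\label{eq:GCI}
\end{equation}
We also need the following inequalities. They are proved in Appendix \ref{app_coef}, by writing the von Mises distribution in terms of a ferromagnetic spin chain.

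\begin{lemma}
\label{lem:coef}
For all $n\geq3$ and $\kappa>0$, we have $c_2>c_1>0$ and $c_2\geq 2c_4>0$.
\end{lemma}

The constant called $c_2$ in \cite{DDN}, which may be smaller than $c_1$, is $c_2-c_4$ in the present notation.

\section{Main results and discussion}
\label{sec_result}

For a ball $B\subset\R^n$ and $\sigma\geq0$, we define the space $X^\sigma(B)$ by the norm
$$ \|f\|_{X^\sigma(B)}=\int\|f(\cdot,A)\|_{H^\sigma(B)}\,dA. $$
No regularity in $A$ is involved. Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $n\geq3$ and $\kappa>0$.

\noindent
(i) Let $I$ be a bounded open interval and $B$ an open ball. Let $f^\eps$ be weak solutions of \eqref{eq:BGK} on $I\times B$ which converge to $f$ in $L^2(I;X^{1/2}(B))$ as $\eps\to0$. Assume that $J_f\in\cO$ almost everywhere on $\{\rho_f>0\}$. Then $f=\rho M_\Theta$ with $(\rho,\Theta)=(\rho_f,\Theta_f)$. Moreover, $(\rho,\Theta)$ solves \eqref{eq:mass}--\eqref{eq:orient} on every open set where it is locally Lipschitz and $\rho>0$.

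\noindent
(ii) There are times $T_\eps\to\infty$ and smooth positive solutions $f^\eps$ of \eqref{eq:BGK} on $[0,T_\eps]\times\R^n\times\SO$, with $\det J_{f^\eps}>0$ everywhere, such that
$$ f^\eps\longrightarrow e^{x_2}M_\Id\quad\text{in } L^\infty(0,T;X^\sigma(B)) $$
for every $\sigma<1/2$, every $T>0$ and every ball $B$. The pair $(\rho,\Theta)=(e^{x_2},\Id)$ does not solve \eqref{eq:orient}.
\end{theorem}

Part (i) contains \cite[Theorem 3.1]{DDF}. Its assumption on $J_f$ only says that the mean attitude of the limit is well defined. Nothing of this kind is asked of $f^\eps$. When the limit is not Lipschitz, it still solves the system in a renormalized sense, see \eqref{eq:renorm}.

In part (ii), the limit is a flock which keeps a straight course along $e_1$ in a transverse density gradient. According to \eqref{eq:orient} it should turn, since the right-hand side equals $-c_3e^{x_2}\,e_2\wedge e_1\neq0$. The mechanism is as follows. The solutions $f^\eps$ contain many thin walls orthogonal to $e_1$, across each of which the frame rolls by an angle close to $2\pi$. Between two walls, the pressure force does tilt $\Omega$ away from $e_1$. But a small tilt which crosses a wall is rotated by half the roll angle, so it changes sign. When the walls are numerous, the tilt never builds up. When they are thin enough, they are invisible in $H^\sigma$. The growth of $e^{x_2}$ at infinity plays no role here, since the statement is local and \eqref{eq:BGK} propagates information at speed at most $1$.

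The second theorem gives conditions on the data which ensure convergence to the right limit. It is local too. For $0<T<R$, let $B_t$ be the ball of radius $R-t$ around a fixed point, and let $\cC_T=\{(t,x):0\leq t\leq T,\ x\in\overline{B_t}\}$.

\begin{theorem}
\label{thm:conv}
Let $s>n/2+1$ be an integer, $0<T<R$, $\Lambda\geq1$, and let $K\subset\cO$ be compact. There are $\eps_0,C>0$, depending only on these quantities and on $n$ and $\kappa$, with the following property. Let $f_0\geq0$ satisfy
\begin{equation}
\|f_0\|_{X^s(B_0)}\leq\Lambda,\qquad J_{f_0}(x)\in K\quad\text{for all } x\in B_0.
\label{eq:data}
\end{equation}
Let $\bar U=(\bar\rho,\bar\Theta)$ be a $\Lambda$-Lipschitz solution of \eqref{eq:mass}--\eqref{eq:orient} on $\cC_T$ with $\Lambda^{-1}\leq\bar\rho\leq\Lambda$. Set
$$ F_0=\rho_{f_0}M_{\Theta_{f_0}},\qquad \delta=\|(\rho_{f_0},\Theta_{f_0})-\bar U(0)\|_{L^2(B_0)}. $$
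If $\eps+\delta\leq\eps_0$, then \eqref{eq:BGK} has a unique solution $f^\eps$ on $\cC_T$ with datum $f_0$. It is smooth if $f_0$ is smooth. For $0\leq t\leq T$, it satisfies $J_{f^\eps}\in\cO$, $\|f^\eps(t)\|_{X^s(B_t)}\leq C$ and
\begin{equation}
\big\|f^\eps(t)-\bar\rho M_{\bar\Theta}(t)-e^{-t/\eps}(f_0-F_0)\big\|_{X^0(B_t)}\leq C(\eps+\delta).
\label{eq:rate}
\end{equation}
Furthermore, for every $f_0$ satisfying \eqref{eq:data}, the system \eqref{eq:mass}--\eqref{eq:orient} has a unique Lipschitz solution with positive density and datum $(\rho_{f_0},\Theta_{f_0})$ on $\cC_{T_0}$, for some $T_0>0$.
\end{theorem}

Thus, for data which are bounded in $X^s$ and converge in $X^0$, the limit is the solution of the SOHB system as long as the latter stays Lipschitz. By Theorem \ref{thm:main} (ii), the bound in $X^s$ cannot be dropped. The next proposition shows that it cannot be dropped near a uniform flock either: a single wall reverses the motion in a macroscopic region. Let $\Rot_1(\alpha)$ and $\Rot_3(\alpha)$ be the rotations of angle $\alpha$ in the planes $(e_2,e_3)$ and $(e_1,e_2)$ respectively.

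\begin{proposition}
\label{prop:reversal}
Let $\Theta_0=\Rot_3(\pi/2)$, so that $\Theta_0e_1=e_2$. There are smooth solutions $f^\eps$ of \eqref{eq:BGK} on $[0,T_\eps]\times\R^n\times\SO$, with $T_\eps\to\infty$ and $\det J_{f^\eps}>0$, with the following properties. Their data are local equilibria of density $1$, equal to $M_{\Theta_0}$ outside a slab $|x_1|\leq\delta_\eps$, where $\delta_\eps\to0$. They converge in $L^1_{\rm loc}$ to $M_\Theta$, where $\Theta e_1=-e_2$ in the whole region $|x_1|<c_4t$.
\end{proposition}

\section{Proof of Theorem \ref{thm:main} (i)}
\label{sec_half}

To a function $f$ we associate the moments
$$ m=(\rho_f,J_f),\qquad q_j=(q_j^0,q_j^1)=\int v_j\,(1,A)\,f\,dA,\quad j=1,\ldots,n. $$
For a weak solution $f^\eps$, they satisfy
\begin{equation}
\partial_tm^\eps+\nabla_x\cdot q^\eps=\frac1\eps\,(0,Q^\eps),\qquad Q^\eps=c_1\rho^\eps\Theta^\eps-J^\eps.
\label{eq:moments}
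\end{equation}

Along a subsequence, $m^\eps\to m$ almost everywhere. By Lemma \ref{lem:proj}, $\Theta^\eps\to\Theta$ almost everywhere on $\{\rho>0\}$. Hence $\rho^\eps M_{\Theta^\eps}\to\rho M_\Theta$ in $L^1$. Since $\eps Df^\eps\to0$ in the sense of distributions, we get $f=\rho M_\Theta$. The first component of \eqref{eq:moments} then gives \eqref{eq:mass}.

To obtain \eqref{eq:orient}, we renormalize \eqref{eq:moments}, in the spirit of \cite{DL}. Let $\Gamma$ be a smooth function on $\R\times{\mathcal M}_n$ with bounded first and second derivatives. For $f\in L^2(I;X^{1/2}(B))$, define the distribution
$$ \cL_\Gamma(f)=\partial_t\Gamma(m)+d\Gamma(m)[\nabla_x\cdot q]. $$
The last term acts on a test function $\varphi$ through the duality between $\nabla_x\cdot q\in L^2_tH^{-1/2}_{\rm loc}$ and $\varphi\,d\Gamma(m)\in L^2_tH^{1/2}$.

\begin{lemma}
\label{lem:chain}
The map $\cL_\Gamma$ is continuous from $L^2(I;X^{1/2}(B))$ to the space of distributions, and $\cL_\Gamma(f^\eps)=\eps^{-1}d\Gamma(m^\eps)[(0,Q^\eps)]$.
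\end{lemma}

\begin{proof}
The seminorm of $u$ in $L^2(I;H^{1/2}(B))$ is the norm in $L^2(I\times B\times B)$ of the quotient $(u(t,x)-u(t,x'))/|x-x'|^{(n+1)/2}$. Since $d\Gamma$ is Lipschitz, the quotient of $d\Gamma(m)$ is bounded pointwise by a constant times that of $m$. By dominated convergence along subsequences, $m\mapsto d\Gamma(m)$ is continuous on $L^2(I;H^{1/2}(B))$. This proves the first claim. For the second one, mollify \eqref{eq:moments} in $x$. The mollified moments are locally $H^1$ in $(t,x)$, so the chain rule applies. The first claim then allows us to remove the mollification.
\end{proof}

We cannot take $\Gamma=\Phi$, because $J^\eps$ may leave $\cO$. Cutting off $\Phi$ creates a term of order $1/\eps$. We control it by choosing a cut-off which increases under relaxation.

Let $\beta\in C_c^\infty(0,\infty)$ with $\beta\geq0$. Let $\zeta$ be a smooth non-increasing function on $[0,\infty)$, equal to $1$ near $0$ and supported in $[0,(c_1\min\operatorname{supp}\beta)^2)$. Set
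$$ \Gamma_0(\rho,J)=\beta(\rho)\,\zeta\big(\operatorname{dist}(J,c_1\rho\,\SO)^2\big),\qquad \Gamma_1(\rho,J)=\Gamma_0(\rho,J)\,\Phi(J). $$
On the support of $\Gamma_0$, the distance is less than $c_1\rho$. So $\det J>0$ there, and the distance equals $|c_1\rho\,\Phi(J)-J|$. Thus $\Gamma_0$ and $\Gamma_1$, extended by zero, are smooth and compactly supported. Lemma \ref{lem:chain} and \eqref{eq:dPhi} give
$$ \cL_\beta(f^\eps)=0,\qquad \cL_{\Gamma_0}(f^\eps)=\pi^\eps,\qquad \cL_{\Gamma_1}(f^\eps)=\pi^\eps\,\Theta^\eps, $$
where
$$ \pi^\eps=-\frac2\eps\,\beta(\rho^\eps)\,\zeta'(|Q^\eps|^2)\,|Q^\eps|^2\geq0. $$
The limit moments are $m=(\rho,c_1\rho\Theta)$, and $\Gamma_0$ coincides with $\beta$ near any such point. Hence
$$ \lim_{\eps\to0}\pi^\eps=\cL_{\Gamma_0}(f)=\cL_\beta(f)=\lim_{\eps\to0}\cL_\beta(f^\eps)=0 $$
in the sense of distributions. Since $\pi^\eps\geq0$, this convergence holds in $L^1_{\rm loc}$. As $\Theta^\eps$ is bounded, it follows that $\cL_{\Gamma_1}(f)=0$. By \eqref{eq:dPhi}, this means
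\begin{equation}
\partial_t\big(\beta(\rho)\Theta\big)+\beta'(\rho)\,\Theta\;\nabla_x\cdot(c_1\rho\,\Omega)+\frac{\beta(\rho)}{c_1\rho}\,P_{T_\Theta}\sum_{j}\partial_{x_j}\int v_jA\,\rho M_\Theta\,dA=0.
\label{eq:renorm}
\end{equation}
Near a point where $(\rho,\Theta)$ is Lipschitz and $\rho>0$, we take $\beta=1$ on a neighborhood of the range of $\rho$. Since $P_{T_\Theta}\partial_t(c_1\rho\Theta)=c_1\rho\,\partial_t\Theta$, Eq.~\eqref{eq:renorm} becomes the second identity in \eqref{eq:GCI}. This proves \eqref{eq:orient}. \qed

\section{Proof of Theorem \ref{thm:conv}}
\label{sec_conv}

We do not use a Hilbert expansion. We prove an $H^s$ bound which is uniform in $\eps$, as is done for hyperbolic relaxation systems \cite{Yong}, and we combine it with a relative entropy estimate \cite{Dafermos}. We drop the superscript $\eps$.

\subsection{Preliminaries}

At time $t$, $\|\cdot\|_k$ and $\|\cdot\|_\infty$ denote the norms of $H^k(B_t)$ and $L^\infty(B_t)$. We use the Gagliardo--Nirenberg--Moser inequality \cite[Chapter 13, \S3]{Taylor}
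\begin{equation}
\Big\|\prod_i\partial^{\gamma_i}u_i\Big\|_0\leq C\sum_i\|u_i\|_k\prod_{j\neq i}\|u_j\|_\infty,\qquad k=\sum_i|\gamma_i|.
\label{eq:moser}
\end{equation}
It implies $\|\Gamma(u)\|_k\leq C(1+\|u\|_k)$ when $u$ takes its values in a fixed compact subset of the domain of a smooth map $\Gamma$. By extension and scaling, the constants are uniform for radii in $[R-T,R]$. Since $|v|=1$, backward characteristics stay in $\cC_T$, and for $h\geq0$ we have
\begin{equation}
\int_{B_t}h(t)\,dx\leq\int_{B_0}h(0)\,dx+\int_0^t\!\!\int_{B_\tau}Dh\,dx\,d\tau.
\label{eq:cone}
\end{equation}

Let $\fm=(m,q)$ collect the moments of $f$ defined in Section \ref{sec_half}. Let $\fm^a=(m^a,q^a)$ be those of
$$ f^a=\bar F+e^{-t/\eps}(f_0-F_0),\qquad \bar F=\bar\rho M_{\bar\Theta}. $$
By \eqref{eq:data}, there is a constant $M$ which bounds $|\nabla_x\fm^a|$ and $|\nabla_x\fm(0)|$. Also, $\rho_{f_0}$ is bounded above, and it is bounded below since $\rho_{f_0}\geq|J_{f_0}|/\sqrt n$ and $0\notin\cO$. By Lemma \ref{lem:proj}, there is a fixed compact set $K_1\subset(0,\infty)\times\cO$ which contains the values of $(\bar\rho,c_1\bar\rho\bar\Theta)$ and the segments joining $(\rho_{f_0},J_{f_0})$ to $(\rho_{f_0},c_1\rho_{f_0}\Theta_{f_0})$. We have
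\begin{equation}
\sup_{\cC_T}\operatorname{dist}(m^a,K_1)\to0\quad\text{as }\eps+\delta\to0.
\label{eq:K1}
\end{equation}
Indeed, for $t\geq\sqrt\eps$ the exponential is small. For $t\leq\sqrt\eps$, the Lipschitz functions $\bar U(t)$ and $(\rho_{f_0},\Theta_{f_0})$ are close in $L^2$, hence uniformly close, so $m^a$ is close to one of the segments.

Let $K_2\subset(0,\infty)\times\cO$ be a compact neighborhood of $K_1$, and let $\fF(\rho,J)=\rho M_{\Phi(J)}$. Replace the gain term $\fF(m)$ in \eqref{eq:BGK} by $\chi(m)\fF(m)$, where $\chi\geq0$ is smooth, compactly supported in $(0,\infty)\times\cO$ and equal to $1$ on $K_2$. The new nonlinearity is globally Lipschitz, so Picard iteration gives a solution $f\geq0$ on $\cC_T$. By \eqref{eq:moser} and Gronwall's lemma, it is bounded in $X^s$ for each fixed $\eps$, and it is smooth if $f_0$ is. By interpolation, $\fm$ and $\nabla_x\fm$ are continuous on $\cC_T$. Let $T'\in(0,T]$ be maximal such that
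\begin{equation}
m\in K_2\quad\text{and}\quad|\nabla_x\fm|\leq M+2\qquad\text{on }\cC_{T'}.
\label{eq:boot}
\end{equation}
On $\cC_{T'}$, $f$ solves \eqref{eq:BGK}. In the next two subsections we take $t\leq T'$, and the constants do not depend on $\eps\leq1$, $\delta$ or $T'$.

\subsection{The uniform bound}

Let $U=(\rho,\Theta)=(\rho_f,\Theta_f)$, $J=J_f$ and $F=\rho M_\Theta=\fF(U)$. We decompose
$$ f=f^\flat+\tilde f,\qquad f^\flat=e^{-t/\eps}f_0(x-tv,A),\qquad \tilde f=F+G. $$
Then $\tilde f(0)=0$ and $D\tilde f=-G/\eps$. Consequently $0\leq\tilde f\leq\sup F\leq C$, and
\begin{equation}
G(t,x,A)=-e^{-t/\eps}F_0(x-tv,A)-\int_0^te^{-(t-\tau)/\eps}\,DF(\tau,x-(t-\tau)v,A)\,d\tau.
\label{eq:G}
\end{equation}
Set $\omega(t)=1+\eps^{-1}e^{-t/\eps}$, so that $\int_0^T\omega\,dt\leq T+1$, and
$$ N(t)=1+\sup_{\tau\leq t}\Big(\int\|\tilde f(\tau,\cdot,A)\|_s^2\,dA\Big)^{1/2}. $$
This quantity is finite, by Duhamel's formula.

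\begin{lemma}
\label{lem:unif}
We have $N(t)\leq C$, $\|f(t)\|_{X^s(B_t)}\leq C$ and $\|(f-F)(t)\|_{X^{s-1}(B_t)}\leq C\eps\,\omega(t)$.
\end{lemma}

\begin{proof}
\emph{Step 1: lower order bounds.} We have $\|f^\flat\|_{X^s}\leq\Lambda e^{-t/\eps}$, so $\|\fm\|_s\leq CN$. By \eqref{eq:moments} and \eqref{eq:dPhi},
\begin{equation}
\partial_t\rho=-\nabla_x\cdot q^0,\qquad \partial_t\Theta=-d\Phi(J)[\nabla_x\cdot q^1].
\label{eq:dtU}
\end{equation}
These equations contain no singular term. With $V=(\partial_tU,\nabla_xU)$, we deduce from \eqref{eq:moser} and \eqref{eq:boot} that, uniformly in $A$,
\begin{equation}
\|V\|_\infty+\|DF\|_\infty\leq C,\qquad \|V\|_{s-1}+\|DF\|_{s-1}\leq CN.
\label{eq:V}
\end{equation}
The matrix $S=J\Theta^T-c_1\rho\,\Id$ is symmetric, and
\begin{equation}
\rho_G=-\rho_{f^\flat},\qquad J_G=S\Theta-J_{f^\flat}.
\label{eq:momG}
\end{equation}
We insert \eqref{eq:V} in \eqref{eq:G}, and then apply \eqref{eq:moser} to $S=(J_G+J_{f^\flat})\Theta^T$. This gives, uniformly in $A$,
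\begin{equation}
\|G\|_\infty+\|S\|_\infty\leq C\eps\omega,\qquad \|G\|_{s-1}+\|S\|_{s-1}\leq C\eps\omega N.
\label{eq:GS}
\end{equation}

\emph{Step 2: the top order unknown.} Let $\partial^\alpha$ be a spatial derivative of order $s$, and let $\Theta_\alpha=P_{T_\Theta}\partial^\alpha\Theta$. Write $\partial^\alpha F=F_\alpha+r_\alpha$, where
$$ F_\alpha=d\fF(U)[\partial^\alpha U]=F\Big(\frac{\partial^\alpha\rho}{\rho}+\kappa\,A\cdot\Theta_\alpha\Big). $$
The remainder $r_\alpha$ is a sum of products of at least two derivatives of $U$, of total order $s$, with coefficients which are smooth in $(U,A)$. So $r_\alpha$ and $Dr_\alpha$ are sums of products $\prod_i\partial^{\gamma_i}V$ with bounded coefficients, where $\sum|\gamma_i|\leq s-2$ and $\sum|\gamma_i|\leq s-1$ respectively. By \eqref{eq:moser}, \eqref{eq:V} and interpolation,
\begin{equation}
\|r_\alpha\|_0\leq CN^{\frac{s-2}{s-1}},\qquad \|Dr_\alpha\|_0\leq CN.
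\label{eq:r}
\end{equation}
The function $Y_\alpha=\partial^\alpha\tilde f-r_\alpha=\partial^\alpha G+F_\alpha$ satisfies $DY_\alpha=-\eps^{-1}\partial^\alpha G-Dr_\alpha$. Since $F$ is bounded below,
\begin{equation}
D\Big(\frac{Y_\alpha^2}{F}\Big)\leq-\frac2\eps\,\partial^\alpha G\,\frac{F_\alpha}{F}+C\big(Y_\alpha^2+|Dr_\alpha|^2\big).
\label{eq:energy}
\end{equation}

\emph{Step 3: the singular term.} The matrix $\partial^\alpha S$ is symmetric and $\Theta_\alpha$ is tangent at $\Theta$, so $\Theta_\alpha\cdot\big((\partial^\alpha S)\Theta\big)=0$. With \eqref{eq:momG}, this yields
$$ \int\partial^\alpha G\,\frac{F_\alpha}{F}\,dA=-\frac{\partial^\alpha\rho}{\rho}\,\partial^\alpha\rho_{f^\flat}-\kappa\,\Theta_\alpha\cdot\partial^\alpha J_{f^\flat}+\kappa\,\Theta_\alpha\cdot\big[\partial^\alpha(S\Theta)-(\partial^\alpha S)\Theta\big]. $$
By \eqref{eq:moser} and \eqref{eq:GS}, the $L^2$ norm of the bracket is at most
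$$ C\big(\|S\|_{s-1}\|\nabla_x\Theta\|_\infty+\|S\|_\infty\|\nabla_x\Theta\|_{s-1}\big)\leq C\eps\omega N. $$
The terms involving $f^\flat$ carry the factor $e^{-t/\eps}\leq\eps\omega$. So the integral in $(x,A)$ of the right-hand side of \eqref{eq:energy} is at most $C\omega N^2$. As $Y_\alpha(0)=-r_\alpha(0)$, \eqref{eq:cone} gives
$$ \int\|Y_\alpha(t)\|_0^2\,dA\leq C+C\int_0^t\omega N^2\,d\tau. $$
Now $\partial^\alpha\tilde f=Y_\alpha+r_\alpha$, the function $\tilde f$ is bounded, and the first bound in \eqref{eq:r} is sublinear in $N$. Hence $N(t)^2\leq C+C\int_0^t\omega N^2\,d\tau$, and $N\leq C$ by Gronwall's lemma. The other two claims follow from the bound on $f^\flat$ and from \eqref{eq:GS}.
\end{proof}

\subsection{The error estimate}

\begin{lemma}
\label{lem:error}
We have $\|(f-f^a)(t)\|_{X^0(B_t)}\leq C(\eps+\delta)$.
\end{lemma}

\begin{proof}
Let $q_F$ be the flux moments of $F$. By \eqref{eq:dtU} and \eqref{eq:dPhi}, the residual of $F$ in \eqref{eq:GCI} is
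$$ {\mathcal R}=\Big(\nabla_x\cdot(q_F^0-q^0),\ c_1\rho\,\big(d\Phi(J_F)[\nabla_x\cdot q_F^1]-d\Phi(J)[\nabla_x\cdot q^1]\big)\Big). $$
Lemma \ref{lem:unif} and \eqref{eq:boot} give $\|{\mathcal R}\|_0\leq C\eps\omega$. Set
$$ \psi=\log\frac F{\bar F}=\log\frac\rho{\bar\rho}+\kappa\,A\cdot(\Theta-\bar\Theta),\qquad h=F\psi-F+\bar F\geq0. $$
The function $h$ is comparable to $\psi^2$. Since $1$ and the entries $A_{ij}$ are orthogonal in $L^2(\SO)$, the integral $\int h\,dA$ is comparable to $|U-\bar U|^2$. Moreover,
$$ Dh=\psi\,DF-(e^\psi-1)\,D\bar F=\psi\,DF-\psi\,D\bar F+O(|U-\bar U|^2). $$
The symmetric part of $(\Theta-\bar\Theta)\Theta^T$ is $\frac12(\Theta-\bar\Theta)(\Theta-\bar\Theta)^T$. So $\Theta-\bar\Theta$ is tangent at $\Theta$ up to a quadratic error, and likewise at $\bar\Theta$. Since $\bar F$ satisfies \eqref{eq:GCI}, we obtain
$$ \int Dh\,dA\leq C|{\mathcal R}|\,|U-\bar U|+C|U-\bar U|^2. $$
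By \eqref{eq:cone} and Gronwall's lemma, $\|U-\bar U\|_0\leq C(\eps+\delta)$. Finally, \eqref{eq:G} gives
\begin{equation}
f-f^a=F-\bar F+e^{-t/\eps}\big[(f_0-F_0)(x-tv,A)-(f_0-F_0)(x,A)\big]+O(\eps),
\label{eq:diff}
\end{equation}
with a uniform remainder. The term in brackets contributes at most $Cte^{-t/\eps}\leq C\eps$ in $X^0$.
\end{proof}

\subsection{End of the proof}

By Lemmas \ref{lem:unif} and \ref{lem:error}, we have $\|\fm\|_s\leq C$ and $\|\fm-\fm^a\|_0\leq C(\eps+\delta)$. As both functions are uniformly Lipschitz in $x$, $\|\fm-\fm^a\|_\infty\to0$ when $\eps+\delta\to0$. We also have $\|\nabla_x\fm\|_\infty\leq M+1$ for $\eps+\delta$ small. Otherwise, after rescaling the balls, the compact embedding $H^s\subset C^1$ would give a $C^1$ function whose gradient reaches $M+1$ and which is a uniform limit of functions with gradients bounded by $M$. With \eqref{eq:K1}, we see that \eqref{eq:boot} holds with a margin when $\eps+\delta\leq\eps_0$. Hence $T'=T$, and the estimates of the theorem are proved.

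We turn to uniqueness. Let $(\rho,J)\in K_2$, and let $\Theta'$ be any maximizer associated with any matrix $J'$. Then $|\Theta'-\Phi(J)|\leq C|J'-J|$. This follows from the smoothness of $\Phi$ if $J'$ is close to $J$, and is trivial otherwise. So, for any other solution $f'$,
$$ \int|\rho_{f'}M_{\Theta_{f'}}-F|\,dA\leq|\rho_{f'}-\rho|+C\rho\,|\Theta_{f'}-\Theta|\leq C\int|f'-f|\,dA. $$
Duhamel's formula and Gronwall's lemma give $f'=f$ on $\cC_T$. The same argument applies on any smaller backward cone.

It remains to construct a local solution of the SOHB system. We repeat the above argument with $T=R/2$ and with $\bar U$ replaced by the time-independent function $(\rho_{f_0},\Theta_{f_0})$. Lemma \ref{lem:unif} and the bound on ${\mathcal R}$ do not use the equation for $\bar U$. In place of Lemma \ref{lem:error}, \eqref{eq:V} and \eqref{eq:diff} give $\|f-f^a\|_{X^0}\leq C(t+\eps)$. So $T'\geq T_0$ for small $\eps$, where $T_0>0$ does not depend on $\eps$. By \eqref{eq:V}, a subsequence of $U$ converges uniformly on $\cC_{T_0}$, and its derivatives converge weakly-$*$ in $L^\infty$. Since ${\mathcal R}\to0$ in $L^1$, the limit satisfies \eqref{eq:GCI}. Its uniqueness follows from the proof of Lemma \ref{lem:error} with ${\mathcal R}=0$. \qed

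\medskip
We will use Theorem \ref{thm:conv} in the following form.

\begin{corollary}
\label{cor:lift}
Let $(\rho,\Theta)$ be a smooth solution of \eqref{eq:mass}--\eqref{eq:orient} on $[0,\infty)\times\R^n$ such that all derivatives of positive order of $\log\rho$ and $\Theta$ are bounded. Let $T>0$. For $\eps$ small, \eqref{eq:BGK} has a smooth positive solution on $[0,T]\times\R^n\times\SO$ with datum $\rho M_\Theta|_{t=0}$ and with $\det J_{f^\eps}>0$. It converges to $\rho M_\Theta$ in $L^\infty(0,T;X^1(B))$ for every ball $B$.
\end{corollary}

\begin{proof}
Both models are invariant under multiplication of $f$ or $\rho$ by a positive constant. Take $R=T+1$. On the cone centered at any $x_0$, after division by $\rho(0,x_0)$, Theorem \ref{thm:conv} applies with $\delta=0$ and with $\Lambda$ and $K$ independent of $x_0$. By uniqueness, the solutions agree where the cones overlap. Interpolating \eqref{eq:rate} with the $X^s$ bound gives convergence in $X^1$. It also gives $J_{f^\eps}/\rho\to c_1\Theta$ uniformly, so that $\det J_{f^\eps}>0$.
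\end{proof}

\section{Proofs of Theorem \ref{thm:main} (ii) and Proposition \ref{prop:reversal}}
\label{sec_counter}

\subsection{Attitudes depending on one space variable}

A solution of \eqref{eq:mass}--\eqref{eq:orient} on $\R^3$ gives a solution on $\R^n$ with the same coefficients: replace $\Theta$ by $\mathrm{diag}(\Theta,\Id_{n-3})$ and let nothing depend on $x_4,\ldots,x_n$. So we work in $\R^3$, with the coefficients \eqref{eq:coef} of dimension $n$.

Let $\Theta$ depend only on $(t,x_1)$. Write $\Omega=(y,u,w)$, $\partial_t\Theta=[W_0]_\times\Theta$ and $\partial_{x_1}\Theta=[W]_\times\Theta$, where $[W]_\times X=W\times X$. We have
$$ r=e_1\times W,\qquad \nabla_x\times\Omega=yW-(e_1\cdot W)\Omega,\qquad X\wedge Y=-[X\times Y]_\times. $$
So \eqref{eq:orient} becomes
\begin{equation}
W_0+(c_2-2c_4)\,y\,W+c_4\big[(\Omega\cdot W)e_1+(e_1\cdot W)\Omega\big]+c_3\,\Omega\times\nabla_x\log\rho=0.
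\label{eq:planar}
\end{equation}

\noindent
\textbf{Proof of Proposition \ref{prop:reversal}.} Take $\rho=1$ and $\Theta=\Rot_1(\phi)\,\Theta_0\,\Rot_1(\chi)$. (Affine phases give the milling orbits of \cite{DDN}.) Then $y=0$, so \eqref{eq:mass} holds. We have $W=\partial_{x_1}\phi\,e_1+\partial_{x_1}\chi\,\Omega$, and similarly for $W_0$. Thus \eqref{eq:planar} reduces to
$$ \partial_t\phi+c_4\,\partial_{x_1}\chi=0,\qquad \partial_t\chi+c_4\,\partial_{x_1}\phi=0. $$
Let $\chi_j$ be smooth, equal to $0$ on $(-\infty,-1/j]$ and to $2\pi$ on $[1/j,\infty)$. A solution is
$$ \chi=\tfrac12\big[\chi_j(x_1-c_4t)+\chi_j(x_1+c_4t)\big],\qquad \phi=\tfrac12\big[\chi_j(x_1-c_4t)-\chi_j(x_1+c_4t)\big]. $$
It satisfies $\Theta=\Theta_0$ for $|x_1|\geq c_4t+1/j$. For $|x_1|\leq c_4t-1/j$, we have $(\phi,\chi)=(-\pi,\pi)$ and $\Omega=-e_2$. We apply Corollary \ref{cor:lift} with $T=j$, and let $j=j(\eps)$ tend to infinity slowly enough. \qed

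\subsection{Travelling waves in a transverse density gradient}

Theorem \ref{thm:main} (ii) rests on the following proposition.

\begin{proposition}
\label{prop:waves}
There is a sequence of smooth solutions of \eqref{eq:mass}--\eqref{eq:orient} of the form
\begin{equation}
\rho=\exp\big(x_2+L_j(\xi)\big),\qquad \Theta=\Theta_j(\xi),\qquad \xi=x_1-\mu_jt,
\label{eq:ansatz}
\end{equation}
with the following properties. For each $j$, all derivatives of $L_j$ and $\Theta_j$ are bounded. As $j\to\infty$, we have $\mu_j\to c_2$, $L_j\to0$ uniformly, and $(L_j,\Theta_j)\to(0,\Id)$ in $H^\sigma_{\rm loc}(\R)$ for every $\sigma<1/2$.
\end{proposition}

We build a family of waves with two small parameters. The first one, $\theta_0$, is the amplitude of the tilt and sets the spacing of the walls. The second one, $\eta$, controls their thickness.

Insert \eqref{eq:ansatz} in the equations, drop the index $j$, and denote $d/d\xi$ by a prime. Write $W=k\Omega+\Omega\times\Omega'$, and set
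$$ a=\mu-(c_2-2c_4)y,\qquad b=\mu-c_2y. $$
Taking the vector and scalar products of \eqref{eq:planar} with $\Omega$, we find that \eqref{eq:mass}--\eqref{eq:orient} is equivalent to
\begin{align}
(\mu-c_1y)L'&=c_1(u+y'), \label{eq:tw1}\\
a\,\Omega'&=c_4k\;e_1\times\Omega+c_3P_{\Omega^\bot}(L'e_1+e_2), \label{eq:tw2}\\
b\,k&=c_4\,(e_1\times\Omega)\cdot\Omega', \label{eq:tw3}
\end{align}
where $P_{\Omega^\bot}=\Id-\Omega\otimes\Omega$.

Let $\bar c=c_2-c_4$, which is positive by Lemma \ref{lem:coef}. Let $y_0=\cos\theta_0$ and choose
$$ \mu=\bar c\,y_0+c_4. $$
This is one of the characteristic speeds found in \cite{DFMT_hyp}, evaluated at the angle $\theta_0$. For $y\in[y_0,1]$, define $\nu=2c_4-\bar c\,(y-y_0)$ and
\begin{align*}
\Delta&=ab-c_4^2(1-y^2)=-\bar c\,(y-y_0)\,\nu, & \tilde\Delta&=a(\mu-c_1y)-c_1c_3(1-y^2),\\
g&=c_3(\mu y-c_1)/\tilde\Delta, & \ell&=c_1(a-c_3y)/\tilde\Delta.
\end{align*}
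As $\theta_0\to0$, uniformly on $[y_0,1]$, the functions $a$ and $\nu$ tend to $2c_4$, $\tilde\Delta$ tends to $2c_4(c_2-c_1)$, and $g$ tends to $c_3/(2c_4)$. By Lemma \ref{lem:coef}, for small $\theta_0$ these four functions lie between positive constants, and $\ell$ is bounded. A direct computation gives
\begin{equation}
c_3\big(\ell\,(1-y^2)-y\big)=-ag,\qquad (\mu-c_1y)\,\ell=c_1(1-g).
\label{eq:ident}
\end{equation}
On the spherical cap $\{y>y_0\}$, we consider the smooth autonomous equation
\begin{equation}
a\,\Omega'=c_4k\;e_1\times\Omega+c_3P_{\Omega^\bot}(\ell u\,e_1+e_2),\qquad k=-\frac{c_3c_4\,w}{\Delta}.
\label{eq:ode}
\end{equation}

\begin{lemma}
\label{lem:ode}
Let $\Omega$ solve \eqref{eq:ode}. Let $L=\int_y^1\ell/g$, and let $\Theta'=[k\Omega+\Omega\times\Omega']_\times\Theta$ with $\Theta(0)e_1=\Omega(0)$. Then $\Theta e_1=\Omega$ and \eqref{eq:tw1}--\eqref{eq:tw3} hold. Moreover,
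\begin{equation}
y'=-gu,\qquad w'=\Upsilon w\,y',\qquad u'=g\,(y+\Upsilon w^2),
\label{eq:yuw}
\end{equation}
where $\Upsilon(y)=\dfrac{c_3}{ag}\Big(\dfrac{c_4^2}{\Delta}+\ell y+1\Big)$.
\end{lemma}

\begin{proof}
The vectors $\Theta e_1$ and $\Omega$ solve the same linear equation, so they coincide. The first component of \eqref{eq:ode} is $ay'=c_3u(\ell(1-y^2)-y)$. By \eqref{eq:ident}, $y'=-gu$. Hence $L'=\ell u$, which gives \eqref{eq:tw2}, and \eqref{eq:tw1} follows from \eqref{eq:ident}. Since $e_1\times\Omega=(0,-w,u)$, we have
$$ a\,(e_1\times\Omega)\cdot\Omega'=c_4k(1-y^2)-c_3w=\frac k{c_4}\big(c_4^2(1-y^2)+\Delta\big)=\frac{abk}{c_4}, $$
which is \eqref{eq:tw3}. The third component of \eqref{eq:ode} is $aw'=c_4ku-c_3uw(\ell y+1)$, which is the second formula in \eqref{eq:yuw}. The last one follows from $uu'=-yy'-ww'$ where $u\neq0$, and everywhere by continuity of the vector field.
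\end{proof}

We have $\Upsilon=-p/(y-y_0)+O(1)$ near $y_0$, with $p>0$. So the function $\Xi(y)=\exp(-\int_y^1\Upsilon)$ tends to $+\infty$ at $y_0$. By \eqref{eq:yuw}, $w/\Xi(y)$ is a first integral. Its level set at a height $\eta>0$ is given by
$$ w=\eta\,\Xi(y),\qquad u^2=\Pi_\eta(y):=1-y^2-\eta^2\,\Xi(y)^2. $$
The function $(1-y^2)/\Xi^2$ is positive on $(y_0,1)$, tends to $0$ at both ends, and has a non-zero derivative near both ends. So, for small $\eta$, the set $\{\Pi_\eta\geq0\}$ is an interval $[y_-,y_+]\subset(y_0,1)$, and the only zeros of $\Pi_\eta$ are the simple zeros $y_\pm$. The level set is then a closed curve. It contains no rest point, because $y'=-gu$ and $u'=-\frac g2\,d\Pi_\eta/dy$.

Thus it is a periodic orbit $\Omega^\eta$, of period $P_\eta$, and $w>0$ along it. We normalize it by $y(0)=y_+$. Then $y$ and $w$ are even in $\xi$ and $u$ is odd. On $(0,P_\eta/2)$, we have $u>0$ and $y$ decreases from $y_+$ to $y_-$.

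Write $\Omega^\eta=(\cos\theta,\sin\theta\cos\phi,\sin\theta\sin\phi)$ with $\theta\in(0,\theta_0)$ and $\phi\in(0,\pi)$. The attitude given by Lemma \ref{lem:ode} can be written
$$ \Theta^\eta=E(\Omega^\eta)\,\Rot_1(\Psi),\qquad E(\Omega)=\Rot_1(\phi)\,\Rot_3(\theta)\,\Rot_1(-\phi), $$
and we choose $\Psi(0)=0$. Here $E(\Omega)$ is the rotation of smallest angle which maps $e_1$ to $\Omega$, and it is smooth on the whole cap. The function $\Psi$ is the roll angle. We have $k=\Psi'-(1-y)\phi'$, and \eqref{eq:tw3} reads $c_4(1-y^2)\phi'=bk$. Since $b=c_4(1-y)-\bar c\,(y-y_0)$, we obtain
\begin{equation}
\Psi'=\frac{\nu\,k}{c_4(1+y)}=\frac{c_3\,w}{\bar c\,(y-y_0)(1+y)}>0,\qquad \Psi'-2\phi'=\frac{c_3\,w}{(1-y)\,\nu}.
\label{eq:Psi}
\end{equation}

\subsection{Thin walls}

The solution of \eqref{eq:ode} starting from $e_1$ is $\Omega^*=(\cos\vartheta,\sin\vartheta,0)$, where $\vartheta'=g(\cos\vartheta)$ and $\vartheta(0)=0$. It stays in the cap for $|\xi|<P_*/2$, with
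$$ P_*=\int_{-\theta_0}^{\theta_0}\frac{d\vartheta}{g(\cos\vartheta)}. $$
We extend $\vartheta$ to a $P_*$-periodic sawtooth function, and set $L^*=\int_{\cos\vartheta}^1\ell/g$.

\begin{lemma}
\label{lem:thin}
Fix $\theta_0$ small. As $\eta\to0$, $(L^\eta,\Theta^\eta)$ converges to $(L^*,\Rot_3(\vartheta))$ almost everywhere, and its variation stays bounded on bounded intervals.
\end{lemma}

\begin{proof}
In this proof, constants may depend on $\theta_0$. Since $\Omega^\eta(0)\to e_1$, we have $\Omega^\eta\to\Omega^*$ in $C^1$ on compact subsets of $(-P_*/2,P_*/2)$.

\emph{The period.} Fix $\xi_1<P_*/2$ close to $P_*/2$. For small $\eta$, we have $u'>0$ on $[0,\xi_1]$, so $P_\eta/2>\xi_1$. Let $\gamma=y(\xi_1)-y_0$, which is small. On $[\xi_1,P_\eta/2]$ we have $0<y-y_0\leq\gamma$. As long as $u\geq\frac12\sin\theta_0$, we have $y'\leq-1/C$, so this phase has length at most $C\gamma$. When $0\leq u\leq\frac12\sin\theta_0$, we have $w^2=1-y^2-u^2\geq\frac12\sin^2\theta_0$, and \eqref{eq:yuw} gives $u'\leq-1/(C\gamma)$. So $u$ reaches $0$ within a further length $C\gamma$. Thus $P_\eta/2\leq\xi_1+C\gamma$. Letting $\eta\to0$ and then $\xi_1\to P_*/2$, we get $P_\eta\to P_*$. By periodicity, $L^\eta\to L^*$, $E(\Omega^\eta)\to\Rot_3(\vartheta)$ and $w\to0$ almost everywhere on $\R$.

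\emph{The roll.} Fix any $\xi_1\in(0,P_*/2)$. By the first formula in \eqref{eq:Psi}, $\Psi\to0$ uniformly on $[0,\xi_1]$. On $[\xi_1,P_\eta/2]$, the quantity $1-y$ is bounded below. So the second formula and dominated convergence give
$$ \Psi(P_\eta/2)-\Psi(\xi_1)-2\big(\phi(P_\eta/2)-\phi(\xi_1)\big)\to0. $$
Now $\phi(P_\eta/2)=\pi/2$ and $\phi(\xi_1)\to0$. Hence $\Psi(P_\eta/2)\to\pi$. Since $\Psi'$ is even and periodic, the increment of $\Psi$ over a period tends to $2\pi$. Therefore, for each $i\in{\mathbb Z}$, $\Psi\to2\pi i$ on the interval $|\xi-iP_*|<P_*/2$. In particular, $\Rot_1(\Psi)\to\Id$ almost everywhere.

\emph{The variation.} By \eqref{eq:ode} and \eqref{eq:Psi}, $|(L^\eta)'|+|(\Theta^\eta)'|\leq C(1+k)\leq C(1+\Psi')$. The integral of the right-hand side over a period stays bounded.
\end{proof}

\noindent
\textbf{Proof of Proposition \ref{prop:waves}.} For a function $h$ of one variable, we have
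$$ \int|h(\xi+\tau)-h(\xi)|^2\,d\xi\leq2|\tau|\,\|h\|_{L^\infty}\operatorname{Var}(h). $$
So a uniformly bounded family with locally uniformly bounded variation is bounded in $H^\sigma_{\rm loc}(\R)$ for all $\sigma<1/2$. If it converges almost everywhere, it converges in all these spaces, by interpolation.

By Lemma \ref{lem:thin}, this applies to the limit $\eta\to0$ at fixed $\theta_0$. It also applies to $(L^*,\Rot_3(\vartheta))$ as $\theta_0\to0$. Indeed, this function tends uniformly to $(0,\Id)$, its variation over a period is at most $C\theta_0$, and $P_*\geq\theta_0/C$, where $C$ is now independent of $\theta_0$. A diagonal choice of $(\theta_0,\eta)$ gives the required convergence. We have $|L^\eta|\leq C\theta_0^2$ and $\mu\to c_2$. Finally, all derivatives of each wave are bounded, because $L^\eta$ and $W$ are smooth and periodic. \qed

\medskip
\noindent
\textbf{Proof of Theorem \ref{thm:main} (ii).} Let $F_j=\rho M_\Theta$ be the local equilibria associated with Proposition \ref{prop:waves}. The map $(L,\Theta)\mapsto e^LM_\Theta(A)$ is Lipschitz for bounded $L$, uniformly in $A$, and the speeds $\mu_j$ are bounded. Hence $F_j\to e^{x_2}M_\Id$ in $L^\infty(0,T;X^\sigma(B))$ for all $\sigma<1/2$, $T$ and $B$.

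By Corollary \ref{cor:lift}, there is a sequence $\eps_j$ decreasing to $0$ with the following property. For $\eps\leq\eps_j$, the solution $f^{\eps,j}$ of \eqref{eq:BGK} with datum $F_j(0)$ is smooth and positive for $0\leq t\leq j$, satisfies $\det J_{f^{\eps,j}}>0$, and
$$ \sup_{0\leq t\leq j}\|f^{\eps,j}(t)-F_j(t)\|_{X^1(B(0,j))}\leq1/j. $$
It suffices to set $f^\eps=f^{\eps,j}$ and $T_\eps=j$ for $\eps_{j+1}<\eps\leq\eps_j$. \qed

\section{Conclusion and perspectives}
\label{sec_conclu}

We have shown that $H^{1/2}$ is the exact Sobolev topology in which convergence of the BGK body-attitude model forces the limit to obey the SOHB system, for every $n\geq3$ and $\kappa>0$. Below this threshold, walls of vanishing volume can exert a finite torque on the flock. For data bounded in $H^s$, with $s$ an integer larger than $n/2+1$, convergence to the SOHB solution does take place, with an error of order $\eps$.

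Several questions are left open. Our walls have an amplitude of order one, so we do not know whether uniform convergence to a smooth limit is sufficient. Nor do we know whether, for a smooth limit, convergence in $H^{1/2}$ can be replaced by boundedness in $H^{1/2}$. It would also be interesting to describe all the limits which can be reached below the threshold, and to find a macroscopic model in which the density of walls is an additional unknown.

\appendix

\bigskip
\begin{center}
\bf\LARGE Appendices
\end{center}

\section{Proof of Lemma \ref{lem:proj}}
\label{app_proj}

If $\Theta$ maximizes $A\cdot J$, then $P_{T_\Theta}J=0$, that is, $J=S\Theta$ with $S$ symmetric. Consider any such factorization, and let $\lambda_1\leq\ldots\leq\lambda_n$ be the eigenvalues of $S$. Let $O\in\SO$ have rotation angles $\theta_i$, and let $\Pi_i$ be the orthogonal projections onto the corresponding invariant planes. Then
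$$ J\cdot(\Theta-O\Theta)=S\cdot\Big(\Id-\frac{O+O^T}2\Big)=\sum_i(1-\cos\theta_i)\,S\cdot\Pi_i. $$
The minimum of $S\cdot\Pi$ over orthogonal projections of rank two is $\lambda_1+\lambda_2$. So $\Theta$ is the unique maximizer if and only if $\lambda_1+\lambda_2>0$. This condition defines an open convex cone $\Sigma$ of symmetric matrices, which contains the positive definite ones. The map $(S,\Theta)\mapsto S\Theta$ is thus a bijection from $\Sigma\times\SO$ onto $\cO$.

Its differential sends $(\dot S,P\Theta)$, with $P$ antisymmetric, to $(\dot S+SP)\Theta$. In an eigenbasis of $S$, the antisymmetric part of $\dot S+SP$ has entries $\frac12(\lambda_i+\lambda_j)P_{ij}$. Hence the differential is invertible. So $\cO$ is open and $\Phi$ is smooth. The map $\Phi$ is constant on the convex set $\Sigma\Theta$, which contains $[J,\lambda\Theta]$. This gives the first formula in \eqref{eq:dPhi}. The second one follows by taking $S=\lambda\,\Id$ in the differential. \qed

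\section{Proof of Lemma \ref{lem:coef}}
\label{app_coef}

\textbf{Reduction to second moments.} Set
$$ p_1=\langle A_{11}A_{22}\rangle,\qquad p_2=\langle A_{12}A_{21}\rangle,\qquad p_3=\langle A_{12}^2\rangle. $$
The measure $M_\Id\,dA$ is invariant under conjugation by orthogonal matrices. In particular, indices may be permuted. Conjugation by $\Rot_3(\pi/4)$ shows that $A_{11}-A_{22}$ and $A_{12}+A_{21}$ have the same second moment, so $\langle A_{11}^2\rangle=p_1+p_2+p_3$.

Let $\partial$ be the derivative along $\alpha\mapsto\Rot_3(\alpha)A$ at $\alpha=0$. We have $\partial A_{1j}=-A_{2j}$ and $\partial A_{2j}=A_{1j}$, and the other rows are constant. So $\partial\,\Tr A=z$ and $\partial z=-(A_{11}+A_{22})$. By the invariance of the Haar measure, $\kappa\langle hz\rangle=-\langle\partial h\rangle$ for smooth $h$. Taking $h=z$, $A_{33}z$ and $A_{11}z$, we find
$$ \kappa\langle z^2\rangle=2c_1,\qquad \kappa\langle A_{33}z^2\rangle=2p_1,\qquad \kappa\langle A_{11}z^2\rangle=2(p_1+p_2). $$
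Hence $c_1>0$ and, by \eqref{eq:coef}, $c_2=p_1/c_1$ and $c_4=-p_2/(2c_1)$. We are left to prove that
$$ p_1+p_2\geq0,\qquad p_2<0,\qquad p_1>c_1^2. $$

For the first inequality, let $\tau=(e_1\otimes e_2+e_2\otimes e_1)\otimes e_{i_1}\otimes\ldots\otimes e_{i_k}$. Then
$$ 2(A_{11}A_{22}+A_{12}A_{21})\,A_{i_1i_1}\cdots A_{i_ki_k}=\tau\cdot A^{\otimes(k+2)}\tau. $$
The Haar integral of this function is non-negative, because $\int A^{\otimes(k+2)}dA$ is an orthogonal projection. Expanding $e^{\kappa\Tr A}$ gives $p_1+p_2\geq0$.

\medskip
\noindent
\textbf{A spin chain.} Let $X_1,\ldots,X_{n-1}$ be independent random variables in $[-1,1]$, where $X_j$ has a density proportional to $(1-x^2)^{(n-j-2)/2}$. Set $X_n=1$ and $Y=\sum_{j=1}^{n-1}X_jX_{j+1}$. We claim that, under the Haar measure,
\begin{equation}
\Big(A_{11},\ \sum_{j\geq2}A_{jj},\ \sum_{j\geq2}A_{1j}A_{j1}\Big)\quad\text{has the law of}\quad\big(X_1,\ Y,\ -(1-X_1^2)X_2\big).
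\label{eq:chain}
\end{equation}
This is a form of the matrix model of Killip and Nenciu \cite{KN}. We prove it by induction, the case $n=2$ being clear.

Let $O$ and $O'$ be Haar distributed in the stabilizer of $e_1$, independent of each other and of $X_1$. Let $\theta=\arccos X_1$. The matrix $O\Rot_3(\theta)O^TO'$ is Haar distributed in $\SO$, since its first column is uniform on the sphere and its law is right-invariant under the stabilizer. The triple in \eqref{eq:chain} is invariant under conjugation by $O$. So we may compute it for $\Rot_3(\theta)\,\mathrm{diag}(1,G)$, where $G$ is Haar distributed in $\mathrm{SO}_{n-1}\R$ and independent of $X_1$. We find
$$ \Big(X_1,\ X_1G_{11}+\sum_{j\geq2}G_{jj},\ -(1-X_1^2)G_{11}\Big), $$
and \eqref{eq:chain} follows from the induction hypothesis.

Thus $\Tr A$ corresponds to $H=X_1+Y$, which is the Hamiltonian of a ferromagnetic chain of symmetric spins. By \eqref{eq:chain},
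$$ -(n-1)Z\,p_2={\mathbb E}\big[(1-X_1^2)\,X_2\,e^{\kappa H}\big]. $$
The function $X_2e^{\kappa H}$ is a series of monomials with non-negative coefficients. Each monomial contributes a non-negative amount, and $X_1^2X_2^2$ appears with a positive coefficient. So $p_2<0$.

For the last inequality we use Ginibre's duplication argument \cite{Ginibre}. Let $X'$ be an independent copy of $X$. Then
$$ 2(n-1)Z^2(p_1-c_1^2)={\mathbb E}\big[(X_1-X_1')(Y-Y')\,e^{\kappa(H+H')}\big]. $$
Let $s_j=X_j+X_j'$ and $t_j=X_j-X_j'$, so that $s_n=2$ and $t_n=0$. We have
\begin{align*}
X_jX_{j+1}+X_j'X_{j+1}'&=\tfrac12(s_js_{j+1}+t_jt_{j+1}),\\
X_jX_{j+1}-X_j'X_{j+1}'&=\tfrac12(s_jt_{j+1}+t_js_{j+1}).
\end{align*}
So the integrand is a series of monomials in $(s_j,t_j)_{j<n}$ with non-negative coefficients. The law of these variables is invariant under a change of sign of any one of them. Hence every monomial has a non-negative expectation. The monomial $t_1^2s_1^2s_2^2$ appears with a positive coefficient, and therefore $p_1>c_1^2$. \qed

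\end{document}
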